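# The Long–Moody functors and order-preserving injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soulié proved that a reliable Long–Moody functor raises the degree of a very strong polynomial functor by exactly one. We give a shorter proof of this theorem. The degree of a functor is determined by its restriction to order-preserving injections. After this restriction, every reliable Long–Moody functor is a translation followed by the ordinary tensor product with $n\mapsto\mathbb K^n$.

## Introduction

The Long–Moody construction [Lo] turns a linear representation of the braid group $\mathbf B_{n+1}$ into a representation of $\mathbf B_n$. It depends on an action $a_n$ of $\mathbf B_n$ on the free group $\mathbf F_n$ and on a morphism $\varsigma_n:\mathbf F_n\to\mathbf B_{n+1}$. For the classical choices, a one-dimensional input gives a version of the unreduced Burau representation.

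In [S1], Soulié treats all $n$ at once by using functors on Quillen's bracket construction $\mathfrak U\boldsymbol\beta$. The very strong polynomial functors on this category are of particular interest, since they are coefficient systems for the homological stability theorem of Randal-Williams and Wahl [RW]. We reprove the two main results of [S1].

**Theorem A** (Theorem 2.3). *For coherent families $\{a_n\}$ and $\{\varsigma_n\}$, the Long–Moody construction extends to an endofunctor $\mathbf{LM}$ of $\mathbf{Fct}(\mathfrak U\boldsymbol\beta,\mathbb K\text{-}\mathfrak{Mod})$.*

**Theorem B** (Theorem 4.5). *Suppose that the families are coherent and reliable. If $M$ is very strong polynomial of degree $d\ge0$, then $\mathbf{LM}(M)$ is very strong polynomial of degree exactly $d+1$.*

The proof of Theorem B in [S1] rests on a splitting
$$\delta_1\circ\mathbf{LM}\cong\tau_2\oplus(\mathbf{LM}\circ\delta_1)$$
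over $\mathfrak U\boldsymbol\beta$, where $\tau_x$ and $\delta_x$ are the translation and difference functors. To obtain it, one builds two subfunctors of $\tau_1\mathbf{LM}(M)$, one of them embedded with a correction by the braiding. Each is checked to be compatible with the twisted tensor product and with all morphisms of $\mathfrak U\boldsymbol\beta$. The argument also uses the commutation rules of Djament and Vespa [DV], extended to pre-braided categories, and a reduction from $\delta_x$ to $\delta_1$. The only other proof we know is the generalization [S2] to further families of groups, which also computes the difference and evanescence functors of $\mathbf{LM}$.

Such a splitting describes braid group actions, and the degree can be computed without them. It only depends on the restriction along a functor $J:\mathrm{OI}\to\mathfrak U\boldsymbol\beta$, where $\mathrm{OI}$ is the category of order-preserving injections. Our observation is that these injections send free generators to free generators, so that the twisting disappears. Let $P$ be the functor $n\mapsto\mathbb K^n$ on $\mathrm{OI}$.

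**Theorem C** (Theorem 4.4). *For coherent reliable families and every $M$, there is a natural isomorphism $J^*\mathbf{LM}(M)\cong P\otimes_{\mathbb K}J^*\tau_1M$.*

The right-hand side involves neither $a_n$ nor $\varsigma_n$, and its degree follows from the decomposition $\mathbb K^{x+n}=\mathbb K^x\oplus\mathbb K^n$. Thus the two subfunctors, the braid computations, the commutation rules and the reduction to $x=1$ are all unnecessary. The splitting over $\mathfrak U\boldsymbol\beta$ is neither used nor reproved. We quote only two results: the monoidal structure of $\mathfrak U\boldsymbol\beta$, which is needed to state the theorems, and the standard basis of the augmentation ideal of a free group.

Several ingredients are due to others.

- The closest antecedent of Theorem C is in [S1, §2.2], where $\mathbf{LM}$ is written as an ordinary tensor product when all the $\varsigma_n$ are trivial.
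- The functor $J$ is well known; see [SS], and [EGK, Kr] for related constructions.
- The behaviour of degrees under precomposition is studied in [DV, Proposition 1.7] and [Pa, §2.1].
- Closure under extensions appears in [S1, §3.2]. The induction in Proposition 3.5 follows that of [S1, §4.3], applied to an untwisted functor.
- Our proof of Theorem A condenses that of [S1], from the viewpoint of [S2].

Section 1 sets up the two categories, and Section 2 constructs $\mathbf{LM}$. Section 3 contains the facts we need about degrees. Section 4 proves Theorems C and B, then treats strong polynomial functors and comments on the hypotheses.

**Notation.** Throughout, $\mathbb K$ is any commutative ring and $\mathbb N=\{0,1,2,\dots\}$. The Artin generators of $\mathbf B_n$ are $\sigma_1,\dots,\sigma_{n-1}$, and $\mathbf F_n$ is free on $g_1,\dots,g_n$. When $0$ is an initial object, $\iota_k$ is the unique morphism $0\to k$. Kernels, cokernels and tensor products of functors are formed objectwise.

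## 1. The categories $\mathfrak U\boldsymbol\beta$ and $\mathrm{OI}$

This section describes two strict monoidal categories and a functor between them.

### 1.1. Quillen's bracket construction

Write $\natural$ for the juxtaposition of braids.

**Definition 1.1** ([RW, §1.1]). The category $\mathfrak U\boldsymbol\beta$ has set of objects $\mathbb N$. A morphism $n\to k+n$ is a class $[k,\sigma]$ with $\sigma\in\mathbf B_{k+n}$, subject to $[k,\sigma]=[k,\sigma\circ(\psi\natural id_n)]$ for $\psi\in\mathbf B_k$. There is no morphism $n\to m$ if $m<n$. Composition is given by
$$[l,\rho]\circ[k,\sigma]=[l+k,\rho\circ(id_l\natural\sigma)].$$
We abbreviate $[0,\sigma]$ to $\sigma$.

By [RW, Proposition 1.8], $\natural$ extends to a strict monoidal product on $\mathfrak U\boldsymbol\beta$, given by addition on objects, whose unit $0$ is initial. We need only two instances of the formula defining it:
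$$\iota_k\natural id_n=[k,id_{k+n}],\qquad id_1\natural\iota_k\natural id_n=[k,b_{1,k}^{-1}\natural id_n].\tag{1}$$
Here $b_{1,k}=\sigma_k\cdots\sigma_1\in\mathbf B_{1+k}$ is the braiding.

### 1.2. Order-preserving injections

**Definition 1.2.** The category $\mathrm{OI}$ has set of objects $\mathbb N$, and its morphisms $n\to m$ are the increasing injections $\{1,\dots,n\}\to\{1,\dots,m\}$. Concatenation, also written $\natural$, makes it strict monoidal, with initial unit $0$.

For $u:n\to m$ in $\mathrm{OI}$, define a morphism $n\to m$ of $\mathfrak U\boldsymbol\beta$ by
$$J(u)=\epsilon_1\natural\cdots\natural\epsilon_m,\qquad
\epsilon_j=\begin{cases}id_1&\text{if }j\in\operatorname{im}u,\\ \iota_1&\text{otherwise.}\end{cases}$$

**Lemma 1.3.** *This defines a strict monoidal functor $J:\mathrm{OI}\to\mathfrak U\boldsymbol\beta$ which is the identity on objects.*

*Proof.* By construction, $J$ preserves identities and $\natural$. Given $u:n\to m$ and $w:m\to l$, insert factors $id_0$ into $J(u)$ so that it has $l$ factors, with the original ones in the positions $\operatorname{im}w$. Since $\natural$ is a bifunctor, $J(w)\circ J(u)$ can be computed factor by factor. Its $j$-th factor is $id_1$ if $j\in\operatorname{im}(wu)$. Otherwise it is $id_1\circ\iota_1$ or $\iota_1\circ id_0$, both equal to $\iota_1$. ∎

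We write $J^*F=F\circ J$.

## 2. The Long–Moody functors

We recall the hypotheses of [S1, §2.1] and prove Theorem A.

### 2.1. Coherent families

Consider group morphisms $a_n:\mathbf B_n\to\operatorname{Aut}(\mathbf F_n)$ and $\varsigma_n:\mathbf F_n\to\mathbf B_{1+n}$ for $n\in\mathbb N$. Let $s_k:\mathbf F_n\to\mathbf F_{k+n}$ be the morphism $g_j\mapsto g_{k+j}$.

**Condition 2.1.** The families are *coherent* if, for all $k,n\in\mathbb N$, $\sigma\in\mathbf B_n$, $\psi\in\mathbf B_k$ and $g\in\mathbf F_n$:

- (C1) $s_k\circ a_n(\sigma)=a_{k+n}(\psi\natural\sigma)\circ s_k$;
- (C2) $(id_1\natural\sigma)\circ\varsigma_n(g)=\varsigma_n(a_n(\sigma)(g))\circ(id_1\natural\sigma)$;
- (C3) $(id_1\natural\iota_k\natural id_n)\circ\varsigma_n(g)=\varsigma_{k+n}(s_k(g))\circ(id_1\natural\iota_k\natural id_n)$.

**Coherent families are fixed from now on.**

**Lemma 2.2.** *The formulas $A(n)=\mathbf F_n$ and $A([k,\sigma])=a_{k+n}(\sigma)\circ s_k$ define a functor $A$ from $\mathfrak U\boldsymbol\beta$ to groups. For every $f:n\to m$ and $g\in\mathbf F_n$,*
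$$(id_1\natural f)\circ\varsigma_n(g)=\varsigma_m(A(f)(g))\circ(id_1\natural f).\tag{2}$$

*Proof.* Condition (C1) with $\sigma=id$ shows that $A$ is well defined on classes. Identities are clearly preserved. With $\psi=id$, the same condition gives
$$a(\rho)\,s_l\,a(\sigma)\,s_k=a(\rho\circ(id_l\natural\sigma))\,s_{l+k},$$
so composition is preserved. For (2), write $f=\sigma\circ(\iota_k\natural id_n)$ and apply (C3), then (C2). ∎

### 2.2. Functoriality

Let $\mathcal I_n$ be the augmentation ideal of $\mathbb K[\mathbf F_n]$, viewed as a right module. For $f:n\to m$, the linear extension of $A(f)$ sends $\mathcal I_n$ to $\mathcal I_m$. For a functor $M:\mathfrak U\boldsymbol\beta\to\mathbb K\text{-}\mathfrak{Mod}$, the group $\mathbf F_n$ acts on $M(1+n)$ through $\varsigma_n$.

**Theorem 2.3.** *The formulas*
$$\mathbf{LM}(M)(n)=\mathcal I_n\otimes_{\mathbb K[\mathbf F_n]}M(1+n),$$
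$$\mathbf{LM}(M)(f)(z\otimes v)=A(f)(z)\otimes M(id_1\natural f)(v),\tag{3}$$
*together with $\mathbf{LM}(\eta)_n=id\otimes\eta_{1+n}$ for a natural transformation $\eta$, define an endofunctor of $\mathbf{Fct}(\mathfrak U\boldsymbol\beta,\mathbb K\text{-}\mathfrak{Mod})$.*

*Proof.* For $g\in\mathbf F_n$ we have $A(f)(zg)=A(f)(z)\,A(f)(g)$, while (2) gives
$$M(id_1\natural f)(g\cdot v)=A(f)(g)\cdot M(id_1\natural f)(v).$$
Hence (3) is well defined. It is functorial in $f$ because $A$ and $M(1\natural-)$ are functors.

A natural transformation $\eta$ commutes with the action of each $\varsigma_n(g)$ and each $id_1\natural f$. So $\mathbf{LM}(\eta)$ is well defined and natural. Its formula respects identities and composition. ∎

This is the functor $\mathbf{LM}_{a,\varsigma}$ of [S1, §2.2]. For $f=\sigma\in\mathbf B_n$, formula (3) reads $a_n(\sigma)\otimes M(id_1\natural\sigma)$, which is the Long–Moody representation.

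## 3. Very strong polynomial functors

In this section, functors go from $\mathfrak U\boldsymbol\beta$ or from $\mathrm{OI}$ to $\mathbb K\text{-}\mathfrak{Mod}$. No argument uses a braiding.

### 3.1. The degree

For $x\in\mathbb N$, the *translation* $\tau_xF=F(x\natural-)$ is exact in $F$. The maps $F(\iota_x\natural id_n)$ form a natural transformation $i_xF:F\to\tau_xF$. Its kernel is the *evanescence* $\kappa_xF$ and its cokernel is the *difference* $\delta_xF$.

**Definition 3.1** ([S1, §3.2]). The class $\mathcal{VP}ol_{-1}$ consists of the zero functor. For $d\geq0$, a functor $F$ lies in $\mathcal{VP}ol_d$ if $\kappa_xF=0$ and $\delta_xF\in\mathcal{VP}ol_{d-1}$ for all $x\in\mathbb N$. Let $\deg F$ be the least $d\ge-1$ with $F\in\mathcal{VP}ol_d$, or $\infty$ if there is none. The functor $F$ is *very strong polynomial* if $\deg F<\infty$.

In [S1], $F$ is also required to be strong polynomial of degree at most $d$ (see §4.3), which is automatic by induction. We give the zero functor degree $-1$; it has to be excluded from Theorem B because $\mathbf{LM}(0)=0$.

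By induction, the classes $\mathcal{VP}ol_d$ increase with $d$. Therefore
$$\deg F=1+\sup_x\deg\delta_xF\qquad\text{if }F\ne0\text{ and all }\kappa_xF\text{ vanish.}\tag{4}$$

**Lemma 3.2.** *For every functor $F$ on $\mathfrak U\boldsymbol\beta$, we have $\deg J^*F=\deg F$.*

*Proof.* Since $J$ is strict monoidal and the identity on objects, $J^*\tau_xF=\tau_xJ^*F$ and $J^*(i_xF)=i_x(J^*F)$. Hence $J^*$ commutes with $\kappa_x$ and $\delta_x$. Moreover, a functor vanishes if and only if its restriction does. By induction on $d$, we get $F\in\mathcal{VP}ol_d$ if and only if $J^*F\in\mathcal{VP}ol_d$. ∎

**Lemma 3.3.** *Let $0\to F'\to F\to F''\to0$ be exact, with $F'$ and $F''$ very strong polynomial. Then $\deg F=\max(\deg F',\deg F'')$.*

*Proof.* We induct on $d=\max(\deg F',\deg F'')$. The case $d=-1$ is trivial, so let $d\ge0$; then $F\neq0$. As $\kappa_xF'=\kappa_xF''=0$, the snake lemma gives $\kappa_xF=0$ and an exact sequence
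$$0\to\delta_xF'\to\delta_xF\to\delta_xF''\to0.$$
By (4), the number $\max(\deg\delta_xF',\deg\delta_xF'')$ is at most $d-1$, with equality for some $x$. By induction this number is $\deg\delta_xF$. Now (4) gives $\deg F=d$. ∎

**Corollary 3.4.** *If $F$ is very strong polynomial, then $\deg\tau_xF=\deg F$ for all $x$.*

*Proof.* Apply Lemma 3.3 to $0\to F\to\tau_xF\to\delta_xF\to0$, where $\deg\delta_xF\le\deg F$. ∎

### 3.2. The tensor product with $P$

Define $P:\mathrm{OI}\to\mathbb K\text{-}\mathfrak{Mod}$ by $P(n)=\mathbb K^n$, with basis $e_1,\dots,e_n$, and $P(u)(e_j)=e_{u(j)}$. The functor $P\otimes-$, with tensor product over $\mathbb K$, is exact because each $P(n)$ is free.

**Proposition 3.5.** *For every functor $G$ on $\mathrm{OI}$ and every $x\in\mathbb N$,*
$$\kappa_x(P\otimes G)\cong P\otimes\kappa_xG,\qquad
\delta_x(P\otimes G)\cong(\tau_xG)^{\oplus x}\oplus(P\otimes\delta_xG).\tag{5}$$
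*If $G$ is very strong polynomial of degree $d\ge0$, then $\deg(P\otimes G)=d+1$.*

*Proof.* The injection $id_x\natural u$ fixes $1,\dots,x$ and sends $x+j$ to $x+u(j)$. So $\tau_xP$ is the direct sum of the constant functor $\mathbb K^x$ and of $P$, and $i_xP$ is the inclusion of the second summand. Consequently $i_x(P\otimes G)=i_xP\otimes i_xG$ is the map
$$(0,\ id_P\otimes i_xG):\ P\otimes G\longrightarrow(\tau_xG)^{\oplus x}\oplus(P\otimes\tau_xG).$$
Taking its kernel and cokernel gives (5).

For the second statement we induct on $d$. By (5), all $\kappa_x(P\otimes G)$ vanish. Let $x\geq1$. The functor $(\tau_xG)^{\oplus x}$ has degree $d$, by Corollary 3.4 and Lemma 3.3. The functor $P\otimes\delta_xG$ has degree at most $d$: either $\delta_xG=0$, as is always the case when $d=0$, or the inductive hypothesis applies to $\delta_xG$. Hence $\deg\delta_x(P\otimes G)=d$ by Lemma 3.3, and in particular $P\otimes G\neq0$. Since $\delta_0=0$, formula (4) gives $\deg(P\otimes G)=d+1$. ∎

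## 4. The effect of the Long–Moody functors on the degree

We first identify $J^*\mathbf{LM}(M)$. Theorem B then follows directly from Section 3.

### 4.1. Restriction to order-preserving injections

**Condition 4.1** ([S1, §4.1.1]). The coherent families are *reliable* if, for all $k,n\in\mathbb N$:

- (R1) $a_{1+k+n}(b_{1,k}^{-1}\natural id_n)(g_{k+1})=g_1$;
- (R2) $a_{k+n}(id_k\natural\sigma)$ fixes $g_1,\dots,g_k$ for every $\sigma\in\mathbf B_n$.

**In §§4.1–4.3 the families are assumed reliable.** We only use the case $n=0$ of (R1). By (1), it says that
$$A(id_1\natural\iota_k)(g_1)=g_1\qquad\text{for all }k\in\mathbb N.\tag{6}$$

**Lemma 4.2.** *For every $u:n\to m$ in $\mathrm{OI}$ and $1\le j\le n$, we have $A(Ju)(g_j)=g_{u(j)}$.*

*Proof.* Let $p_j:1\to n$ be the injection with image $\{j\}$. Then
$$J(p_j)=\iota_{j-1}\natural id_1\natural\iota_{n-j}=(\iota_{j-1}\natural id_{1+n-j})\circ(id_1\natural\iota_{n-j}).$$
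By (6) and (1), $A(Jp_j)(g_1)=s_{j-1}(g_1)=g_j$. This holds for all $n$ and $j$. Since $u\circ p_j=p_{u(j)}$, we get
$$A(Ju)(g_j)=A(J(u\circ p_j))(g_1)=g_{u(j)}.\qquad∎$$

We also need a classical fact.

**Proposition 4.3** ([We, Proposition 6.2.6]). *The right $\mathbb K[\mathbf F_n]$-module $\mathcal I_n$ is free on $g_1-1,\dots,g_n-1$.*

The reference works over $\mathbb Z$. The statement over $\mathbb K$ follows by extension of scalars, and the anti-automorphism $g\mapsto g^{-1}$ exchanges its left and right versions.

**Theorem 4.4.** *For every functor $M:\mathfrak U\boldsymbol\beta\to\mathbb K\text{-}\mathfrak{Mod}$, the maps*
$$\Lambda_n:\mathbb K^n\otimes_{\mathbb K}M(1+n)\longrightarrow\mathbf{LM}(M)(n),\qquad e_j\otimes v\longmapsto(g_j-1)\otimes v,$$
*form an isomorphism $P\otimes J^*\tau_1M\cong J^*\mathbf{LM}(M)$, natural in $M$.*

*Proof.* Each $\Lambda_n$ is bijective by Proposition 4.3, and is clearly natural in $M$. For $u:n\to m$ in $\mathrm{OI}$, formula (3) and Lemma 4.2 give
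$$\mathbf{LM}(M)(Ju)\big((g_j-1)\otimes v\big)=(g_{u(j)}-1)\otimes M(id_1\natural Ju)(v).$$
The right-hand side is $\Lambda_m\big(P(u)(e_j)\otimes(J^*\tau_1M)(u)(v)\big)$, as required. ∎

### 4.2. The very strong degree

**Theorem 4.5.** *If $M$ is very strong polynomial of degree $d\ge0$, then $\mathbf{LM}(M)$ is very strong polynomial of degree $d+1$.*

*Proof.* By Corollary 3.4 and Lemma 3.2, $J^*\tau_1M$ has degree $d$. Applying Lemma 3.2, Theorem 4.4 and Proposition 3.5 in turn,
$$\deg\mathbf{LM}(M)=\deg J^*\mathbf{LM}(M)=\deg(P\otimes J^*\tau_1M)=d+1.\qquad∎$$

### 4.3. The strong degree

The same isomorphism gives the companion result of [S1, §4.3]. The classes $\mathcal Pol_d$ of *strong polynomial* functors of degree at most $d$ are defined as in Definition 3.1, without the condition $\kappa_xF=0$.

**Proposition 4.6.** *Let $d\ge0$ and $M\in\mathcal Pol_d$. Then $\mathbf{LM}(M)\in\mathcal Pol_{d+1}$. If $\tau_2M$ has strong degree exactly $d$, then $\mathbf{LM}(M)$ has strong degree exactly $d+1$.*

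*Proof.* As in Lemma 3.2, $F\in\mathcal Pol_d$ if and only if $J^*F\in\mathcal Pol_d$.

Each $\delta_x$ is right exact. By induction on $d$, if $F'\to F\to F''\to0$ is exact and $F',F''\in\mathcal Pol_d$, then $F\in\mathcal Pol_d$. So $\mathcal Pol_d$ is closed under quotients and finite direct sums. The sequence $F\to\tau_xF\to\delta_xF\to0$ shows that it is also closed under translations.

By (5) and induction on $d$, the functor $P\otimes-$ therefore sends $\mathcal Pol_d$ into $\mathcal Pol_{d+1}$. Theorem 4.4 now gives the first claim. By (5) again, $J^*\tau_2M$ is a quotient of $\delta_1(P\otimes J^*\tau_1M)$. Hence $\mathbf{LM}(M)\in\mathcal Pol_d$ would force $\tau_2M\in\mathcal Pol_{d-1}$, which proves the second claim. ∎

### 4.4. On the reliability conditions

**Remark 4.7.** For coherent families, (6) is equivalent to reliability, so (R2) is redundant. Indeed, (6) implies Lemma 4.2. Condition (R1) is the case $u=id_1\natural\iota_k\natural id_n$, $j=1$ of that lemma. For (R2), the initiality of $0$ gives
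$$(id_k\natural\sigma)\circ(id_k\natural\iota_n)=id_k\natural\iota_n.$$
Apply $A$ and evaluate at $g_j$ for $j\le k$, using $A(id_k\natural\iota_n)(g_j)=g_j$.

**Remark 4.8.** Condition (6) cannot be dropped. Let $\mathbb K\ne0$ and take all $a_n$ and $\varsigma_n$ trivial; these families are coherent. Let $E$ be the image under $\mathbf{LM}$ of the constant functor $\mathbb K$. Then $E(n)=\mathbb K^n$, and $[k,\sigma]$ acts by $e_j\mapsto e_{k+j}$.

The module $\delta_1E(n)$ is free on the class of $e_1$. The map $i_1(\delta_1E)$ sends this class to that of $e_2$, which is zero. Thus $\kappa_1\delta_1E\ne0$, and $E$ is not very strong polynomial. This functor appears as $E_1$ in [S1, §4.4], where it is said to be very strong polynomial; that assertion plays no part in Theorems A and B.
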